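\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}{Remark}[section]
\newtheorem{conjecture}{Conjecture}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bR}{{\bf R}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bd}{{\bf d}}
\newcommand{\mm}{{\bf m}}
\newcommand{\ff}{{\bf f}}
\newcommand{\hk}{\widehat{\kappa}}
\newcommand{\gl}{\mathfrak{gl}}

\title{\bf KP integrability of extended HOMFLY polynomials:\\ torus knots and nested torus links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the closed braids whose extended colored HOMFLY polynomials generate a tau-function of the KP hierarchy. For knots we prove a statement proposed by Mironov, Morozov and Morozov in 2011: this happens only for torus braids. For links there are further examples, formed by torus knots on concentric tori, and we show that they account for all tau-functions that occur. The proof combines a rigidity property of the associated family of points of the Sato Grassmannian with a converse of the Rosso--Jones formula.
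\end{abstract}

\noindent{\small\bf MSC 2020: 37K10, 57K14, 57K16, 20F36.}

\tableofcontents

\section{Introduction}

Torus knots provide the main link between Chern--Simons theory and the Kadomtsev--Petviashvili (KP) hierarchy. By the Rosso--Jones formula \cite{RJ}, their colored HOMFLY polynomials are produced by the cut-and-join operator. Hence a natural extension of the Ooguri--Vafa partition function of a torus knot is a KP tau-function \cite{MMM}. This fact connects torus knots with free fermions, Hurwitz numbers and topological recursion \cite{DPSS,HS}. The search for a similar structure for other knots continues \cite{MMMMS,KM}.

Mironov, Morozov and Morozov \cite{MMM} asserted that only torus knots have this property; see also \cite{MM}. As evidence, they checked that the first Pl\"ucker relation fails for eleven knots on four strands. For a knot on three strands, or on five or more, this relation holds trivially, and we know of no general result in the literature. In this paper we prove the assertion for all knots. We also find all tau-functions that arise from links, where the answer is different.

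\subsection{Extended HOMFLY polynomials}

The closure of a braid $\beta\in B_m$ is a link in the solid torus. Let its components $K_1,\dots,K_c$ consist of $m_1,\dots,m_c$ strands. A {\em framing} is a vector $\ff\in\mathbb Z^c$, where $f_i$ is the number of twists added to the blackboard framing of $K_i$.

Color $K_i$ by a partition $R_i$. Let $V_\bR$ be the tensor product, over all strands, of the corresponding irreducible $U_q(\gl_N)$-modules. The braid acts on $V_\bR$ by the $R$-matrix, normalized to have eigenvalues $q$ and $-q^{-1}$ on $V_{(1)}\otimes V_{(1)}$. We denote by $\chi^Q_\bR(\beta)$ the trace of $\beta$ on the multiplicity space of $V_Q$ in $V_\bR$. Put
\begin{equation}\label{kappa}
\kappa_Q=\sum_{a\geq1}\Big((Q_a-a+\tfrac12)^2-(a-\tfrac12)^2\Big).
\end{equation}
The {\em extended HOMFLY polynomials} of $(\beta,\ff)$ and their generating function are
\begin{equation}\label{defZ}
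H_\bR(\bt)=q^{\sum_i f_i\kappa_{R_i}}\sum_Q\chi^Q_\bR(\beta)\,s_Q(\bt),\qquad
Z_{\beta,\ff}=\sum_\bR H_\bR(\bt)\prod_{i=1}^c s_{R_i}(\bar\bt^{(i)}),
\end{equation}
where $s_Q$ are the Schur functions. At $kt_k=(A^k-A^{-k})/(q^k-q^{-k})$ the polynomial $H_\bR$ is, up to a monomial, the colored HOMFLY polynomial.

\begin{definition}
A framed braid $(\beta,\ff)$ is {\em KP integrable} if $Z_{\beta,\ff}$ is a tau-function of the KP hierarchy in the variables $\bt$, identically in $q$ and in all $\bar\bt^{(i)}$.
\end{definition}

\subsection{Integrable knots and links}

Let $\delta=\sigma_1\cdots\sigma_{m-1}\in B_m$. The closure of $\delta^n$ is the torus link $T(m,n)$. Our first result is the statement proposed in \cite{MMM}.

\begin{theorem}\label{T1}
Suppose that the closure of $\beta\in B_m$ is a knot. Then $(\beta,f)$ is KP integrable if and only if $\beta$ is conjugate to $\delta^f$.
\end{theorem}

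Thus, for no braid presentation and no framing is a non-torus knot integrable. For links we need a larger class.

\begin{definition}
Let $(m_i,n_i)$, $i=1,\dots,c$, be pairs of coprime integers with $m_i>0$. The {\em nested torus link} with these data consists of the torus knots $T(m_i,n_i)$ placed on concentric tori, numbered from the inside out, with the framings $f_i=n_i$ induced by the tori.
\end{definition}

If all pairs coincide, this is a torus link. In general it is not: take a trefoil inside $T(2,5)$. Define the operator $\hk$ by $\hk\cdot s_Q=\kappa_Qs_Q$, and put
\begin{equation}\label{G}
\widehat G_{m,n}(\bar\bt)=q^{\frac nm\hk}\,\exp\Big(m\sum_{k\geq1}k\,t_{mk}\bar t_k\Big)\,q^{-\frac nm\hk}.
\end{equation}

\begin{theorem}\label{T2}
A framed braid is KP integrable if and only if its generating function coincides with that of a nested torus link. In this case $\gcd(m_i,f_i)=1$ for all $i$ and, after a renumbering of the components,
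\begin{equation}\label{main}
Z_{\beta,\ff}=\widehat G_{m_c,f_c}(\bar\bt^{(c)})\cdots\widehat G_{m_1,f_1}(\bar\bt^{(1)})\cdot1.
\end{equation}
Moreover, any set of components with the same slope $f_i/m_i$ forms a torus link in the solid torus.
\end{theorem}

When several slopes are present, Theorem \ref{T2} determines all colored HOMFLY invariants of the link. We do not prove that it determines the isotopy class; see Section \ref{S_conj}.

\subsection{Converse of the Rosso--Jones formula}

To pass from invariants to topology we show that the Rosso--Jones formula characterizes torus braids. Let $\Psi_r$ be the Adams operation, which sends the power sum $p_k=kt_k$ to $p_{rk}$.

\begin{theorem}\label{T3}
Suppose that the closure of $\beta\in B_m$ has $c$ components of $r$ strands each. If for some $n\in\mathbb Z$ and all colors
\begin{equation}\label{RJ}
q^{n\sum_i\kappa_{R_i}}\sum_Q\chi^Q_\bR(\beta)\,s_Q=q^{\frac nr\hk}\cdot\prod_{i=1}^c\Psi_rs_{R_i},
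\end{equation}
then $\gcd(r,n)=1$ and $\beta$ is conjugate to $\delta^{cn}$.
\end{theorem}

The closest earlier result known to us is Bar-Natan's theorem that the $\gl_N$ invariants separate braids \cite{BN}. There one knows the whole operator associated with a braid. Here we know only its traces, and we recover the conjugacy class by a positivity argument in the limit of large colors.

\subsection{Organization of the paper}

In Section \ref{S2} we introduce a family of tau-functions and show that it contains the generating functions of nested torus links. In Section \ref{S3} we prove that the generating function of an integrable braid belongs to this family, and we find its parameters. In Section \ref{S4} we prove Theorem \ref{T3} and deduce Theorems \ref{T1} and \ref{T2}.

\subsection*{Notation}

The {\em linking matrix} $L$ of a framed braid has the linking numbers $L_{ij}$ off the diagonal. The entry $L_{ii}$ is $f_i$ plus the writhe of $K_i$. For $\bd\in\mathbb Z_{\geq0}^c$ we put $L(\bd)=\sum_{i,j}L_{ij}d_id_j$. We also write
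\[
h^{(i)}(z)=\exp\Big(\sum_{k\geq1}\bar t^{(i)}_kz^k\Big)=\sum_{d\geq0}h^{(i)}_dz^d,\qquad h_\bd=\prod_{i=1}^ch^{(i)}_{d_i}.
\]

\section{KP hierarchy and nested torus links}\label{S2}

In this section we recall the facts about tau-functions and braid representations used below, and compute the generating function of a nested torus link.

\subsection{A family of tau-functions}

Let $\tau([x])$ denote the value of a series $\tau(\bt)$ at $t_k=\frac1k\sum_{a=1}^Nx_a^k$, and let $\Delta(x)=\prod_{a<b}(x_a-x_b)$. We identify antisymmetric functions with elements of an exterior power by $u_1\wedge\dots\wedge u_N=\det u_a(x_b)$. Then
\[
\Delta(x)s_Q([x])=x^{Q_1+N-1}\wedge\dots\wedge x^{Q_N}.
\]
We need two facts from Sato's theory \cite{Sato}; see also \cite[Section 2.1]{A}. First, if $\tau$ is a KP tau-function, then $\Delta(x)\tau([x])$ is a decomposable $N$-vector for every $N$. Second, any sequence of series $\phi_k=1+O(x)$ defines a KP tau-function by
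\begin{equation}\label{det}
\Delta(x)\tau([x])=x^{N-1}\phi_1\wedge x^{N-2}\phi_2\wedge\dots\wedge\phi_N,\qquad N\geq1.
\end{equation}

Given $\mm\in\mathbb Z_{>0}^c$, $\ff\in\mathbb Z^c$ and a symmetric integer matrix $L$, let $\tau_{\mm,\ff,L}$ be the tau-function (\ref{det}) with
\begin{equation}\label{phi}
\phi_k(x)=\sum_{\bd\in\mathbb Z_{\geq0}^c}q^{L(\bd)-(2k-1)\ff\cdot\bd}\,h_\bd\,x^{\mm\cdot\bd}.
\end{equation}

\begin{lemma}\label{L_op}
If $L_{ij}=m_if_j$ for all $i\leq j$, then $\tau_{\mm,\ff,L}$ equals the right hand side of (\ref{main}).
\end{lemma}

\begin{proof}
The exponential in (\ref{G}) multiplies each factor of a wedge product by $h(x^m)$. By (\ref{kappa}), the operator $q^{s\hk}$ multiplies each factor $x^j$ by $q^{sy^2}$, where $y=j-N+\frac12$, up to an overall constant that cancels in (\ref{G}). Hence $\widehat G_{m,n}$ acts on each factor by
\[
x^j\mapsto\sum_{d\geq0}q^{mnd^2+2ndy}\,h_d\,x^{j+md}.
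\]
Start from $x^{N-k}$. When the $j$-th operator of (\ref{main}) is applied, we have $y=\frac12-k+\sum_{i<j}m_id_i$. The total exponent of $q$ is therefore
\[
\sum_jm_jf_jd_j^2+2\sum_{i<j}m_if_jd_id_j-(2k-1)\ff\cdot\bd,
\]
in agreement with (\ref{phi}).
\end{proof}

\subsection{Traces of braids}

The following properties are standard \cite{RT,LZ}.
\begin{enumerate}
\item[(H1)] The trace $\chi_\bR^Q$ is a Laurent polynomial in $q$. It is the same for all sufficiently large $N$, and it vanishes unless $V_Q$ occurs in $V_\bR$. Thus, if it is non-zero, then $|Q|=\sum m_i|R_i|$, $Q_1\leq\sum m_i(R_i)_1$, and $Q\supset R_i$ for all $i$. The empty color deletes a component.
\item[(H2)] At $q=1$ a braid acts by its permutation, and $H_\bR=\prod_i\Psi_{m_i}s_{R_i}$.
\item[(H3)] The full twist on strands colored by $S_1,\dots,S_m$ acts on the multiplicity space of $V_Q$ by the scalar $q^{\kappa_Q-\sum_a\kappa_{S_a}}$.
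\item[(H4)] If all colors are $(1)$, then each $\sigma_a$ acts on the multiplicity space of $V_{(1^m)}$ by $-q^{-1}$.
\item[(H5)] The $U_q(\gl_N)$-modules $V_{(d^N)}$ are one-dimensional. The braiding of $V_{(d^N)}$ with $V_{(e^N)}$ is $q^{Nde}$ times the flip.
\end{enumerate}
Since $\kappa_{(d^N)}=Nd^2-N^2d$, property (H5) gives, for $R_i=(d_i^N)$ and $N$ variables $x_a$,
\begin{equation}\label{rect}
H_\bR([x])=q^{NL(\bd)-N^2\ff\cdot\bd}\,(x_1\cdots x_N)^{\mm\cdot\bd}.
\end{equation}

\subsection{Nested torus links}

The next formula is an instance of the knot operator formalism \cite{LLR,MS}. We derive it by the argument of Rosso and Jones.

\begin{proposition}\label{P_nest}
The generating function of a nested torus link is given by (\ref{main}). In particular, nested torus links are KP integrable.
\end{proposition}

\begin{proof}
Let $(m,n)=(m_c,n_c)$ and $R=R_c$. The braid $\epsilon=\sigma_1^2\sigma_2\cdots\sigma_m\in B_{m+1}$ rotates $m$ strands by the angle $2\pi/m$ around a fixed strand, and $\epsilon^m$ is the full twist. The nested link is obtained from $\epsilon^n$ by replacing the fixed strand with the link formed by the first $c-1$ components.

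Color the fixed strand by $S$ and the other strands by $R$. By (H3), the operator $q^{\kappa_R-(\kappa_Q-\kappa_S)/m}\epsilon$ on the multiplicity space of $V_Q$ has $m$-th power equal to $1$. Hence the trace of its $n$-th power does not depend on $q$. At $q=1$ this is the trace of an $m$-cycle, that is, the coefficient of $s_Q$ in $s_S\Psi_ms_R$.

The factor $q^{n\kappa_R}$ is the framing factor in (\ref{defZ}). So, by naturality of the braiding, adding the outer component acts on the extended polynomial of the inner link by $q^{\frac nm\hk}(\Psi_ms_R)q^{-\frac nm\hk}$. Multiplying by $s_R(\bar\bt^{(c)})$ and summing over $R$, we get $\widehat G_{m,n}(\bar\bt^{(c)})$ by the Cauchy identity. Induction on $c$ proves (\ref{main}), and integrability follows from Lemma \ref{L_op}.
\end{proof}

\section{Rigidity of integrable braids}\label{S3}

In this section we show that integrability leaves no freedom: the generating function is determined by the numbers of strands, the framing and the linking matrix.

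\subsection{Basis vectors}

The idea is to regard $Z_{\beta,\ff}$ as a family of points of the Grassmannian over a product of projective spaces. The basis vectors can then be chosen linear in each $h^{(i)}$, and such vectors are fixed by (\ref{rect}).

\begin{proposition}\label{P_rig}
If $(\beta,\ff)$ is KP integrable and has linking matrix $L$, then $Z_{\beta,\ff}=\tau_{\mm,\ff,L}$.
\end{proposition}

\begin{proof}
Fix $D\geq1$. Let each $h^{(i)}$ be a non-zero polynomial of degree at most $D$, with arbitrary constant term. Then $h=(h^{(1)},\dots,h^{(c)})$ represents a point of $X=(\mathbb P^D)^c$. For a partition $R$ with at most $N$ rows put
\[
S_R(h^{(i)})=\det\big(h^{(i)}_{R_a-a+b}\big)_{a,b=1}^N .
\]
This polynomial is homogeneous of degree $N$, and it vanishes if $R_1>D$. For $h^{(i)}_0=1$ it equals $s_R(\bar\bt^{(i)})$. Consider
\[
\omega_N(h)=\Delta(x)\sum_\bR H_\bR([x])\prod_{i=1}^cS_{R_i}(h^{(i)}),
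\]
where each $R_i$ has at most $N$ rows. By (H1), $\omega_N$ takes values in $\Lambda^NE$, where $E$ is the space of polynomials in $x$ of degree less than $N+mD$. If all $h^{(i)}_0=1$, then $\omega_N=\Delta(x)Z_{\beta,\ff}([x])$. Hence $\omega_N$ is decomposable on the open set $X_0\subset X$ where all $h_0^{(i)}\neq0$.

Put $u_k=x^{N-k}\phi_k$, with $\phi_k$ given by (\ref{phi}). We prove by induction on $N$ that
\begin{equation}\label{claim}
\omega_N=u_1\wedge\dots\wedge u_N,
\end{equation}
starting from $\omega_0=1$. Both sides are Laurent polynomials in $q$, so we may assume that $q$ is a complex number close to $1$. At $q=1$ we have $u_k=x^{N-k}\prod_ih^{(i)}(x^{m_i})$, and these polynomials are linearly independent at every point of $X$. Since $X$ is compact, the same holds for $q$ close to $1$.

Set $x_N=0$ in $\omega_N$. By (H1), the terms in which some $R_i$ has $N$ rows disappear, and we obtain
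\[
\omega_N\big|_{x_N=0}=\Big(\prod_ih_0^{(i)}\Big)\,x_1\cdots x_{N-1}\,\omega_{N-1}
=\Big(\prod_ih_0^{(i)}\Big)\,u_1\wedge\dots\wedge u_{N-1}.
\]
The left hand side is a contraction of $\omega_N$. So at each point of $X_0$ the subspace defined by $\omega_N$ contains $u_1,\dots,u_{N-1}$. Therefore $u_k\wedge\omega_N=0$ for $k<N$ on $X_0$, and hence on all of $X$.

Let $\mathcal O({\bf 1})=\mathcal O(1,\dots,1)$. The sections $u_1,\dots,u_{N-1}$ define an exact sequence of vector bundles
\[
0\to\mathcal O^{\oplus(N-1)}\to E\otimes\mathcal O({\bf 1})\to\mathcal Q\to0.
\]
The equations $u_k\wedge\omega_N=0$ say that $\omega_N=u_1\wedge\dots\wedge u_{N-1}\wedge v$ for a unique section $v$ of $\mathcal Q$. Since $H^1(X,\mathcal O)=0$, this section lifts to $E\otimes\mathcal O({\bf 1})$. Thus we may take $v=\sum_\bd v_\bd(x)h_\bd$ with $v_\bd\in E$.

Introduce the grading $\deg x=1$, $\deg h_d^{(i)}=-m_id$. Both $\omega_N$ and $u_1\wedge\dots\wedge u_{N-1}$ are homogeneous of degree $N(N-1)/2$. So we may replace $v$ by its component of degree zero:
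\[
v=\sum_\bd\alpha_\bd\,h_\bd\,x^{\mm\cdot\bd},\qquad\alpha_\bd\in\mathbb C.
\]

To find $\alpha_\bd$, take $h^{(i)}(z)=z^{d_i}$. Then $S_R(h^{(i)})$ equals $1$ for $R=(d_i^N)$ and vanishes for all other $R$. Comparing with (\ref{rect}), we get
\[
\alpha_\bd\,q^{(N-1)L(\bd)-(N-1)^2\ff\cdot\bd}=q^{NL(\bd)-N^2\ff\cdot\bd}.
\]
Hence $v=\phi_N=u_N$, which proves (\ref{claim}). Since $D$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Linking matrix}

Not every tau-function $\tau_{\mm,\ff,L}$ comes from a braid. The restrictions are already visible in the coefficients of one-column Schur functions.

\begin{proposition}\label{P_link}
If $(\beta,\ff)$ is KP integrable, then its components can be numbered so that $L_{ij}=m_if_j$ for all $i\leq j$.
\end{proposition}

\begin{proof}
Let $e_M$ be the coefficient of $s_{(1^M)}$ in $Z_{\beta,\ff}$, and let $a_{k,j}$ be the coefficient of $x^j$ in $\phi_k$. Proposition \ref{P_rig} gives $e_M=\det(a_{k,k-l+1})_{k,l=1}^M$. Since $a_{k,0}=1$ and $a_{k,j}=0$ for $j<0$, expansion along the last row yields
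\begin{equation}\label{rec}
e_M=\sum_{j=1}^M(-1)^{j-1}a_{M,j}\,e_{M-j}.
\end{equation}

For $I\subset\{1,\dots,c\}$ put $m_I=\sum_{i\in I}m_i$, $f_I=\sum_{i\in I}f_i$ and $L_I=\sum_{i,j\in I}L_{ij}$. Let $\varepsilon_I$ be the coefficient of $\prod_{i\in I}h_1^{(i)}$ in $e_{m_I}$. It corresponds to the color $(1)$ on the components in $I$ and the empty color on the others. The sub-braid on $I$ has writhe $L_I-f_I$, and its permutation has sign $(-1)^{m_I-|I|}$. So by (H4)
\[
\varepsilon_I=(-1)^{m_I-|I|}q^{f_I-L_I}.
\]
On the other hand, for non-empty $I$ equation (\ref{rec}) gives
\[
\varepsilon_I=\sum_{\emptyset\neq B\subset I}(-1)^{m_B-1}q^{L_B-(2m_I-1)f_B}\,\varepsilon_{I\setminus B}.
\]
Divide by $\varepsilon_I$ and use $L_B+L_I-L_{I\setminus B}=2\sum_{i\in I,\,j\in B}L_{ij}$. With $b_{ij}=L_{ij}-m_if_j$ the relation becomes
\begin{equation}\label{prod}
\prod_{j\in I}\Big(1-q^{2\sum_{i\in I}b_{ij}}\Big)=0.
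\end{equation}

Draw an arrow $i\to j$ whenever $b_{ij}\neq0$. By (\ref{prod}) for $|I|=1$ there are no loops. Suppose that there is a directed cycle, and let $I$ be the set of vertices of a shortest one. Then each $j\in I$ receives exactly one arrow from $I$, so no factor in (\ref{prod}) vanishes. This contradiction shows that the graph is acyclic. Number its vertices so that every arrow goes from a larger index to a smaller one. Then $b_{ij}=0$ for $i\leq j$.
\end{proof}

\section{Torus braids and chord diagrams}\label{S4}

In this section we prove Theorem \ref{T3} by expanding the traces in $\hbar=\log q$, and then complete the proofs of the other two theorems.

\subsection{Universal braid invariant}

Let $\mathfrak t_m$ be the graded complex Lie algebra with generators $\mathsf t_{ab}=\mathsf t_{ba}$ of degree one, $1\leq a<b\leq m$, and relations
\[
[\mathsf t_{ab},\mathsf t_{ae}+\mathsf t_{be}]=0,\qquad[\mathsf t_{ab},\mathsf t_{ef}]=0
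\]
for distinct indices. Let $\widehat{\mathfrak t}_m$ be its degree completion. The element $C=\sum_{a<b}\mathsf t_{ab}$ is central. The monodromy of the Knizhnik--Zamolodchikov connection gives a homomorphism
\[
\mathcal Z:B_m\to\exp(\widehat{\mathfrak t}_m)\rtimes S_m,
\]
which lifts the permutation of a braid and sends the full twist $\delta^m$ to $e^{2C}$. We use two known results.
\begin{enumerate}
\item[(Z1)] If $\gamma\neq1$ is a pure braid, then $\log\mathcal Z(\gamma)\neq0$, and its term of lowest degree is a Lie polynomial in the $\mathsf t_{ab}$ with rational coefficients. Indeed, the pure braid group is residually torsion-free nilpotent, and $\mathcal Z$ identifies its associated graded Lie algebra over $\mathbb Q$ with the rational form of $\mathfrak t_m$ \cite{K1,FR}.
\item[(Z2)] Let $V_\bR$ now be the tensor product of the classical $\gl_N$-modules. Let $\mathsf t_{ab}$ act on it by $\hbar\Omega_{ab}$, where $\Omega=\sum_{k,l}E_{kl}\otimes E_{lk}$. By the Drinfeld--Kohno theorem \cite{K2,D1}, for $q=e^\hbar$ and $g\in GL_N$,
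\[
\tr_{V_\bR}\big(\mathcal Z(\beta)\,g\big)=\sum_Q\chi_\bR^Q(\beta)\,s_Q(g).
\]
\end{enumerate}

\subsection{Classical symbols}

Put $\mathfrak g=\gl_N$, and identify $\mathfrak g^*$ with $\mathfrak g$ by the trace form. The map $\mathsf t_{ab}\mapsto\Omega_{ab}$ sends $\mathfrak t_m$ to $U(\mathfrak g)^{\otimes m}$. Each $\Omega_{ab}$ has Poincar\'e--Birkhoff--Witt degree two, and a commutator lowers this degree by one. So a homogeneous element $Y\in\mathfrak t_m$ of degree $k$ goes to an element of degree at most $k+1$.

Let $F_Y(\xi_1,\dots,\xi_m)$ be the symbol of this element in degree $k+1$. It is a polynomial in $m$ matrices, determined by
\begin{equation}\label{PB}
F_{\mathsf t_{ab}}=\tr(\xi_a\xi_b),\qquad F_{[Y,Y']}=\sum_{a=1}^m\tr\big(\xi_a[\nabla_aF_Y,\nabla_aF_{Y'}]\big),
\end{equation}
where $\nabla_a$ is the gradient in $\xi_a$. The following lemma goes back to Drinfeld \cite{D2}; we include a proof.

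\begin{lemma}\label{L_sym}
Let $Y\in\mathfrak t_m$ be homogeneous of degree $k$.
\begin{enumerate}
\item $F_Y$ is additive under direct sums of tuples of matrices.
\item If $Y$ has rational coefficients, then $(\sqrt{-1})^{k-1}F_Y$ is real on Hermitian tuples.
\item If $F_Y=0$ for all $N$, then $Y=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{PB}), $F_Y$ is a linear combination of traces of words, with coefficients independent of $N$. This proves the first statement.

If two functions are real on Hermitian tuples, then their gradients there are Hermitian, so the bracket in (\ref{PB}) is purely imaginary. This proves the second statement.

For the third we use induction on $m$. The relations show that the elements $\mathsf t_{am}$ generate a subalgebra which is an ideal. Hence
\[
Y=Y'+P(\mathsf t_{1m},\dots,\mathsf t_{m-1,m}),
\]
where $Y'$ comes from $\mathfrak t_{m-1}$ and $P$ is a Lie polynomial. By (\ref{PB}),
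\[
F_Y=F_{Y'}+\tr\big(\xi_mP(\xi_1,\dots,\xi_{m-1})\big)+O(\xi_m^2).
\]
If $F_Y=0$ for all $N$, then $Y'=0$ by induction, and $P$ vanishes on matrices of every size. Therefore $P=0$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[{\bf Proof of Theorem \ref{T3}}]
Let $\pi$ be the permutation of $\beta$. Label the strands by pairs $(i,a)$, with $1\leq i\leq c$ and $a\in\mathbb Z/r$, so that $\pi$ sends $(i,a)$ to $(i,a+1)$. The braid $\gamma=\beta^r\delta^{-mn}$ is pure. We will show that $\gamma=1$.

\smallskip
{\em Step 1: normal form.} Write $\mathcal Z(\beta)e^{-2nC/r}=\pi e^Y$ with $Y\in\widehat{\mathfrak t}_m$. Conjugation by $e^S$, with $S$ of degree $k$, adds $\pi^{-1}S\pi-S$ to the component $Y_k$ and preserves the lower components. Since $\pi$ has finite order, successive conjugations make $Y$ commute with $\pi$. Then $\mathcal Z(\gamma)$ is conjugate to $e^{rY}$ by an element of $\exp(\widehat{\mathfrak t}_m)$.

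Suppose that $\gamma\neq1$. By (Z1),
\[
Y=Y_d+Y_{d+1}+\dots,\qquad d\geq1,
\]
where $Y_d$ is non-zero, has rational coefficients, and commutes with $\pi$.

The element $2C$ acts on the $Q$-isotypic component of $V_\bR$ by $\hbar(\kappa_Q-r\sum_i\kappa_{R_i})$. So by (Z2) and (H2), the hypothesis (\ref{RJ}) says that
\[
\tr_{V_\bR}(\pi e^Yg)=\tr_{V_\bR}(\pi g)
\]
for all $N$, $\bR$ and $g\in GL_N$. Taking the coefficient of $\hbar^{2d}$, we obtain
\begin{equation}\label{second}
\tr_{V_\bR}(\pi g\,u)=0,
\end{equation}
where $u\in U(\mathfrak g)^{\otimes m}$ is the image of $Y_{2d}+\frac12Y_d^2$. The image of $Y_{2d}$ has degree at most $2d+1$. Therefore $u$ has degree at most $2d+2$, and its symbol in this degree is $\frac12F^2$, where $F=F_{Y_d}$.

\smallskip
{\em Step 2: reduction to an ordinary trace.} Let $g$ be unitary with $g^r=1$. Let $U$ be the operator that acts on the strand $(i,a)$ by $g^a$. Then $\pi g=U\pi U^{-1}$ on $V_\bR$. The trace of a cyclic permutation composed with a tensor product of operators is the trace of the product of these operators. So there is an element $u'\in U(\mathfrak g)^{\otimes c}$, independent of $\bR$, such that
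\[
\tr_{V_\bR}(\pi g\,u)=\tr_{V_{R_1}\otimes\dots\otimes V_{R_c}}(u').
\]
It is obtained from $U^{-1}uU$ by multiplying the $r$ tensor factors that belong to each component. Thus $u'$ has degree at most $2d+2$, and its symbol in this degree is $\frac12F_g^2$, where
\[
F_g(\xi_1,\dots,\xi_c)=F\big|_{\xi_{(i,a)}=g^a\xi_ig^{-a}}.
\]

\smallskip
{\em Step 3: positivity.} Average $u'$ over the adjoint action of the group $\mathrm U(N)^c$. This preserves its traces and produces a central element. The eigenvalue of this element on $V_{R_1}\otimes\dots\otimes V_{R_c}$ is a polynomial in the parts of the $R_i$, of degree at most $2d+2$. By Harish-Chandra's theorem, its component of degree $2d+2$ is the averaged symbol
\begin{equation}\label{int}
\frac12\int_{\mathrm U(N)^c}F_g\big(k_1\diag(R_1)k_1^{-1},\dots,k_c\diag(R_c)k_c^{-1}\big)^2\,dk_1\cdots dk_c.
\end{equation}
By (\ref{second}) the eigenvalue vanishes for all partitions with at most $N$ rows, so it vanishes as a polynomial. Hence (\ref{int}) is zero for arbitrary real vectors $R_i$. By the second part of Lemma \ref{L_sym}, the integrand is real and of constant sign. We conclude that $F_g=0$ on all Hermitian tuples.

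\smallskip
{\em Step 4: block matrices.} Take arbitrary Hermitian matrices $\eta_{(i,a)}$ of size $N'$, and let $N=rN'$. Put $\xi_i=\diag(\eta_{(i,0)},\dots,\eta_{(i,r-1)})$. Let $g$ be the cyclic permutation of the blocks for which the $b$-th block of $g^a\xi_ig^{-a}$ is $\eta_{(i,a+b)}$. The polynomial $F$ is additive and $\pi$-invariant, so
\[
0=F_g(\xi_1,\dots,\xi_c)=\sum_{b\in\mathbb Z/r}F\big((\eta_{(i,a+b)})_{i,a}\big)=rF(\eta).
\]
Thus $F$ vanishes on Hermitian tuples of every size, and hence identically. By the third part of Lemma \ref{L_sym} we get $Y_d=0$, a contradiction.

\smallskip
We have proved that $\beta^r=\delta^{mn}=(\delta^{cn})^r$. Two braids with the same $r$-th power are conjugate \cite{GM}, so $\beta$ is conjugate to $\delta^{cn}$. The closure of $\delta^{cn}$ has $c\gcd(r,n)$ components, and therefore $\gcd(r,n)=1$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T2}}]
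Nested torus links are integrable by Proposition \ref{P_nest}. Conversely, let $(\beta,\ff)$ be integrable. Propositions \ref{P_rig} and \ref{P_link} and Lemma \ref{L_op} give (\ref{main}).

Setting $\bar\bt^{(j)}=0$ deletes the component $K_j$ on the left hand side of (\ref{main}) and the $j$-th operator on the right. If we keep only $K_i$, we obtain (\ref{RJ}) with $r=m_i$ and $n=f_i$. So $\gcd(m_i,f_i)=1$ by Theorem \ref{T3}. By Proposition \ref{P_nest}, (\ref{main}) is then the generating function of a nested torus link.

Components with the same slope have the same coprime pair $(m_i,f_i)$. If we keep any set of such components, we again obtain (\ref{RJ}). By Theorem \ref{T3} they form a torus link.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T1}}]
If $(\beta,f)$ is integrable, then (\ref{main}) with $c=1$ is the identity (\ref{RJ}) with $r=m$ and $n=f$. By Theorem \ref{T3}, $\beta$ is conjugate to $\delta^f$. The converse, due to \cite{MMM}, is the case $c=1$ of Proposition \ref{P_nest}.
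\end{proof}

\subsection{Links with several slopes}\label{S_conj}

In Step 1 above, a single slope is removed by the central element $C$. For a nested link with several slopes no central element removes all the twisting. The integrand that replaces (\ref{int}) then oscillates, and the positivity argument does not apply. We nevertheless expect the same conclusion.

\begin{conjecture}
Every KP integrable framed closed braid is isotopic in the solid torus to a nested torus link.
\end{conjecture}

By Theorem \ref{T2}, the conjecture holds for knots and for links whose components have a common slope. In the remaining cases it is equivalent to the statement that the extended HOMFLY polynomials detect nested torus links among closed braids.

\end{document}
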